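\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsthm,amssymb,amsmath}
\usepackage{hyperref}

\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\F{{\mathcal F}}
\def\E{{\mathcal E}}
\def\T{{\mathcal T}}
\def\spin{\operatorname{spin}}
\def\sym{\operatorname{sym}}
\def\tr{\operatorname{tr}}
\def\ord{\operatorname{ord}}
\def\GL{{\rm GL}}
\def\SL{{\rm SL}}
\def\SO{{\rm SO}}
\def\Sp{{\rm Sp}}
\def\GSp{{\rm GSp}}
\def\Spin{{\rm Spin}}
\def\GSpin{{\rm GSpin}}
\def\Gal{{\rm Gal}}
\def\smat#1#2#3#4{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title[Functional equation for Miyawaki-Ikeda lifts]{On the functional equation of the spinor $L$-function of Miyawaki-Ikeda lifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

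\begin{abstract}
We consider the Miyawaki-Ikeda lifts of an elliptic cusp form and a Siegel cusp form of degree $r$. For $r\leq 4$, and for lifts of arbitrary degree and weight, we prove that the spinor $L$-function has a meromorphic continuation and satisfies the expected functional equation. For $r\leq 3$ it has only finitely many poles. The main step is the potential automorphy of the $16$-dimensional spin representation of a Siegel cusp form of degree four and scalar weight, whose Hodge-Tate weights are not distinct.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\subsection{}
Following a conjecture of Miyawaki \cite{Mi}, Ikeda \cite{Ik2} attached a Siegel cusp form $\F_{f,g}$ of degree $2n-r$ to an elliptic eigenform $f$ and a Siegel eigenform $g$ of degree $r$. For $r=1$ its spinor $L$-function was factored by Heim \cite{He} in degree $3$ and weight $12$, and by Hayashida \cite{Ha} in all odd degrees.

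Hayashida's theorem is an identity of Euler products in a right half plane. According to Andrianov's conjecture, the spinor $L$-function should continue to $\C$ and satisfy a functional equation. This was proved in degree $2$ by Andrianov \cite{An} and in degree $3$ by Chenevier and Gan \cite{CG}; for lifts of degree $3$ see also \cite{He2}. In higher degrees Kret and Shin \cite{KS} obtained a meromorphic continuation for forms which have a Steinberg component and a spin-regular weight. A scalar weight is never spin-regular in degree $\geq 4$.

In this paper we extend Hayashida's identity to the whole plane and prove the functional equation, for all $r\leq4$ and all $n$.

\subsection{}
Let $k,n,r$ be positive integers with $r\leq n$ and $\kappa:=k+n\in2\Z$. Put $d:=n-r$ and $m:=2n-r$. Let $f\in S_{2k}(\Gamma_1)$ and $g\in S_\kappa(\Gamma_r)$ be Hecke eigenforms, normalized in degree one, and let $\F_{f,g}\in S_\kappa(\Gamma_m)$ be their Miyawaki-Ikeda lift. We say that $g$ is \textit{of general type} if its standard $L$-function is that of a cuspidal representation of $\GL_{2r+1}$. With the Satake classes $c_p$ of Section~\ref{sec:notation} we set
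\[
 L(s,g\otimes\sym_jf):=\prod_p\det\bigl(1-\spin c_p(g)\otimes\sym_j c_p(f)\,p^{-s}\bigr)^{-1}.
\]
Note that the center of this $L$-function is $s=\frac12$. We define integers $b_d(j,t)\geq0$ by
\begin{equation}\label{eq:b}
 \prod_{i=1}^d\bigl(x+x^{-1}+y^{i-\frac12}+y^{\frac12-i}\bigr)
 =\sum_{j=0}^d\sum_{t\in\frac12\Z}b_d(j,t)(x^j+x^{j-2}+\cdots+x^{-j})y^t.
\end{equation}
Put $W:=m\kappa-\frac{m(m+1)}2$ and $w_I:=\sum_{i\in I}(\kappa-i)$, and define
\begin{align*}
 \Lambda(s,\F_{f,g})&:=L(s,\F_{f,g},\spin)\prod_{I\subset\{2,\dots,m\}}\Gamma_\C\bigl(s-\min(w_I,W-w_I)\bigr),\\
 \varepsilon_{m,\kappa}&:=\prod_{I\subset\{2,\dots,m\}}\sqrt{-1}^{\,|W-2w_I|+1}.
\end{align*}

\begin{theorem}\label{thm:main}
Suppose that $\F_{f,g}\not\equiv0$.
\begin{enumerate}
\item For every $r$, the form $\F_{f,g}$ is an eigenform of the full Hecke ring, and for large ${\rm Re}(s)$
\[
 L(s,\F_{f,g},\spin)=\prod_{j=0}^d\prod_t L\bigl(s-\tfrac W2+t,\,g\otimes\sym_jf\bigr)^{b_d(j,t)}.
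\]
\item If $r\leq4$, then each factor on the right is meromorphic on $\C$, and
\[
 \Lambda(s,\F_{f,g})=\varepsilon_{m,\kappa}\,\Lambda(W+1-s,\F_{f,g}).
\]
\item If $r\leq3$, or if $r=4$ and $g$ is not of general type, then $\Lambda(s,\F_{f,g})$ has finitely many poles. It is entire if $r=1$ and $g\neq f$, and also if $r\in\{2,3\}$ and $g$ is of general type.
\end{enumerate}
\end{theorem}

Part (1) for $r=1$ is the theorem of \cite{Ha}. For $\kappa>m$ part (1) can also be deduced from Ta\"\i bi's work \cite{Ta2}; we include a local proof which is valid in all weights. For $r\leq3$, parts (2) and (3) come from combining (1) with the symmetric power liftings of Newton and Thorne \cite{NT1} and with known liftings of small rank, notably \cite{CG}. For $r=4$ we need the following theorem, which is the main new ingredient. The terminology is explained in Section~\ref{ss:systems}.

\begin{theorem}\label{thm:pot}
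Let $g\in S_\kappa(\Gamma_4)$, $\kappa\geq7$, be an eigenform of general type. There is a finite totally real Galois extension $K/\Q$ such that the spin system $X(g)$ is automorphic over every subfield $K'$ with $K/K'$ solvable. One can choose $K$ so that the same holds for finitely many given $\sym_jf$.
\end{theorem}

The Hodge-Tate weight $0$ occurs twice in $X(g)$, so the theorems of \cite{BLGGT,PT} do not apply to it. However, the weights are regular for $\SO_{16}$. We deform $g$ $p$-adically, and spread the potential automorphy of one spin-regular member through the family by the method of \cite[\S2]{NT1}. We then move the family to a definite $\SO_{16}$ and show that the point belonging to $g$ is classical. This last step uses crystalline periods, an idea of Kisin \cite{Ki}. No ordinarity is assumed.

We do not prove (2) for $r\geq5$. There non-zero spin weights are repeated, and our method fails. Nor do we prove the finiteness of the poles when $r=4$ and $g$ is of general type. For $r\geq2$, parts (2) and (3) and Theorem~\ref{thm:pot} use Arthur's classification \cite{Ar} and its sequels, and they share the reliance of these works on the twisted weighted fundamental lemma (see the introduction of \cite{CG}).

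Section~\ref{sec:notation} fixes notation, and Section~\ref{sec:product} proves the product formula. Section~\ref{sec:small} treats the forms $g$ for which known liftings suffice. Theorem~\ref{thm:pot} is proved in Section~\ref{sec:four}. In Section~\ref{sec:FE} we complete the proof of Theorem~\ref{thm:main} and give examples.

\section{Notation}\label{sec:notation}

\subsection{Symbols}
We write $\Gamma_m:=\Sp_{2m}(\Z)$ and $\Gamma_\C(s):=2(2\pi)^{-s}\Gamma(s)$. For $a\in\frac12\Z$, let $D_a$ be the representation of the Weil group $W_\R$ induced from $(z/\bar z)^a$. Its $L$-factor is $\Gamma_\C(s+|a|)$ and its $\varepsilon$-factor is $\sqrt{-1}^{\,2|a|+1}$. The \textit{exponents} of $D_a|\cdot|^t$ are $t\pm a$, and the exponent of ${\rm sgn}^e|\cdot|^t$ is $t$.

The absolute Galois group of $K$ is $G_K$. An isomorphism $\iota:\C\cong\overline\Q_\ell$ is understood whenever we use $\ell$-adic representations. Frobenius elements are geometric, and Hodge-Tate weights are the jumps of the Hodge filtration. We use freely the Galois representations of regular algebraic polarized cuspidal representations, with purity and local-global compatibility at all places, and solvable base change and descent for them \cite[Theorem 2.1.1, Lemma 2.2.2]{BLGGT}.

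\subsection{Systems of local parameters}\label{ss:systems}
A \textit{system} $X=(X_v)_v$ consists of semisimple complex representations of the groups $W_{\Q_v}$, all of the same dimension and unramified for all finite $v$. We identify $X_p$ with its Frobenius class. Sums, tensor products and twists are formed place by place, and $\Lambda(s,X):=\prod_{v\leq\infty}L(s,X_v)$. For a self-dual system, \textit{the functional equation} means that $\Lambda(s,X)$ is meromorphic and equals $\varepsilon(X_\infty)\Lambda(1-s,X)$.

We call $X$ \textit{automorphic over} $K$ if there is an isobaric sum of unitary cuspidal representations over $K$ whose Langlands parameter at every place is the restriction of the corresponding $X_v$. Cuspidal representations of level one, in particular elliptic eigenforms, are regarded as systems. We put
\[
 [e]:=|\cdot|^{\frac{e-1}2}\oplus|\cdot|^{\frac{e-3}2}\oplus\cdots\oplus|\cdot|^{\frac{1-e}2},\qquad X[e]:=X\otimes[e].
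\]

A representation of $W_\R$ is \textit{paired} if it is a sum of representations $D_a|\cdot|^t$ and ${\rm sgn}^e|\cdot|^t[2]$. The tensor product of a paired representation with any semisimple representation is paired.

\subsection{$L$-functions of Siegel modular forms}
Let $F$ be a cuspidal eigenform for $\Gamma_m$ of weight $k_1\geq\dots\geq k_m$. Vector-valued forms occur only in Section~\ref{sec:four}. Put $w_i:=k_i-i$, $w(F):=(w_1,\dots,w_m)$ and $W_F:=\sum w_i$. The $2^m$ numbers $\frac12\sum\pm w_i$ are the \textit{spin weights} of $F$.

The Satake parameters $\mu_0,\dots,\mu_m$ of $F$ at $p$ define a semisimple class $c_p(F)$ in $\Spin_{2m+1}(\C)$. Its eigenvalues are $1,\mu_1^{\pm1},\dots,\mu_m^{\pm1}$ in the standard representation, and $p^{-W_F/2}\mu_0\prod_{i\in I}\mu_i$ $(I\subset\{1,\dots,m\})$ in the spin representation. Thus
\[
 L(s,F,\spin)=\prod_p\det\bigl(1-\spin c_p(F)\,p^{W_F/2-s}\bigr)^{-1}.
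\]

Suppose that $k_m>m$. By \cite{Ar} (see \cite[Chapter 8]{CL}) the standard classes form a system $\psi(F)=\bigoplus\pi_i[e_i]$ with exponents $0,\pm w_1,\dots,\pm w_m$. The $\pi_i$ are self-dual, tempered and cuspidal of level one. They are orthogonal for odd $e_i$ and symplectic for even $e_i$. One summand has odd dimension, and the other dimensions are divisible by $4$.

\begin{theorem}[{\cite[Theorem 2]{Ta2}}]\label{thm:taibi}
Let $k_m>m$. For each $\ell$ and $\iota$, the $\SO_{2m+1}$-valued Galois representation of $\psi(F)$ has a continuous lift $G_\Q\to\GSpin_{2m+1}(\overline\Q_\ell)$ which is crystalline at $\ell$, is unramified at every $p\neq\ell$, and has semisimple Frobenius class $p^{W_F/2}c_p(F)$ there.
\end{theorem}

\section{The spinor $L$-function of Miyawaki-Ikeda lifts}\label{sec:product}

\subsection{Miyawaki-Ikeda lifts}
Let $\alpha_p^{\pm1}$ be the eigenvalues of $c_p(f)$, and let $F_{2n}\in S_\kappa(\Gamma_{2n})$ be the Duke-Imamoglu-Ibukiyama-Ikeda lift of $f$ \cite{Ik1}. By \cite{Mu,Sch} it is an eigenform with
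\begin{equation}\label{eq:ikeda}
 \mu_0=\alpha_p^{-n}p^{n(k-\frac12)},\qquad \mu_i=\alpha_pp^{i-n-\frac12}\quad(1\leq i\leq2n).
\end{equation}
Put $\Phi(\tau,\omega):=F_{2n}\left(\smat{\tau}{0}{0}{\omega}\right)$, where $\tau$ has size $m$ and $\omega$ has size $r$. The lift $\F_{f,g}(\tau)$ is the Petersson product of $\Phi(\tau,\cdot)$ with $g^c(\omega):=\overline{g(-\overline\omega)}$. By \cite[Theorem 1.1]{Ik2}, if $\F_{f,g}\not\equiv0$, it is an eigenform of the Hecke ring of $\Sp_{2m}(\Q)$. Its parameters $\mu_1,\dots,\mu_m$ are those of $g$ together with $\alpha_pp^{\pm(i-\frac12)}$ $(1\leq i\leq d)$.

\subsection{A relation between lattices}
Let $V=V_1\perp V_2$ be a symplectic space over $\Q_p$ with $\dim V_1=2m$ and $\dim V_2=2r$. We consider lattices $L$ on which $p^{-e}\langle\,,\rangle$ is perfect for some integer $e=e(L)$. We write $L'\prec L$ if $pL\subset L'\subset L$ and $e(L')=e(L)+1$. Such $L'$ correspond to the Lagrangian subspaces of $L/pL$.

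Fix $L_0\subset V$ with $e(L_0)=0$, and fix $z\in\C^\times$. For a Lagrangian subspace $U\subset V$ put
\[
 \phi_U(L):=z^{\,l(L\cap U)-ne(L)},\qquad l:=-\log_p{\rm vol},\quad {\rm vol}(L_0\cap U)=1.
\]

\begin{lemma}\label{lem:lattice}
Let $L_1\subset V_1$ and $L_2\subset V_2$ satisfy $e(L_2)=e(L_1)+1$, and put $C(z):=z^{-d}\prod_{i=1}^{2d}(1+zp^{r+i})$. Then for every $U$
\[
 \sum_{L_1'\prec L_1}\phi_U(L_1'\oplus L_2)=C(z)\sum_{L_2'\succ L_2}\phi_U(L_1\oplus L_2').
\]
\end{lemma}
\begin{proof}
Both sides are locally constant in $U$, so by density we may assume $U\cap V_2=0$. Then $U_1:=U\cap V_1$ has dimension $2d$, and $U/U_1$ is the graph of an anti-isometry $U_1^\perp/U_1\cong V_2$, where $U_1^\perp$ is taken in $V_1$. For a lattice $A\subset V_1$ let $\bar A\subset V_2$ be the image of $A\cap U_1^\perp$. We have $e(\bar A)=e(A)$. If $B\subset V_2$ and $e(B)=e(A)$, the exact sequence
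\[
 0\to A\cap U_1\to(A\oplus B)\cap U\to\bar A\cap B\to0
\]
gives
\[
 \phi_U(A\oplus B)=c\,z^{\,l(A\cap U_1)-de(A)}\Delta(\bar A,B),\qquad
 \Delta(\bar A,B):=z^{\log_p[B:\bar A\cap B]},
\]
with $c$ independent of $A$ and $B$.

If $L_1'\prec L_1$, then $\bar L_1'\prec\bar L_1$. The number of $L_1'$ with a given $\bar L_1'$ and with $l(L_1'\cap U_1)=l(L_1\cap U_1)+j$ is $\binom{2d}{j}_p\,p^{rj+j(j+1)/2}$. Indeed, the Gaussian binomial counts the possible intersections of $L_1'/pL_1$ with the reduction of $U_1$. It then remains to count, in dimension $2(r+j)$, the Lagrangians which meet a fixed isotropic $j$-space trivially and induce a given Lagrangian in dimension $2r$. They form one orbit of a unipotent radical of order $p^{2rj+j(j+1)/2}$, with stabilizer of order $p^{rj}$.

By the $q$-binomial theorem the assertion now reduces to
\[
 \sum_{A'\prec\bar L_1}\Delta(A',L_2)=\sum_{L_2'\succ L_2}\Delta(\bar L_1,L_2').
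\]
This holds because $\Delta$ is $\GSp(V_2)$-invariant and the spherical Hecke algebra is commutative.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main} (1)}
Take $z=\alpha_pp^{-n-\frac12}$. The function $\gamma\mapsto\phi_U(\gamma L_0)$ is the spherical vector of a degenerate principal series of ${\rm PGSp}(V)$. Its Satake class has spin eigenvalues $p^{-n(2n+1)/2}z^{-n}\prod_{i\in I}zp^i$ $(I\subset\{1,\dots,2n\})$, so it is $c_p(F_{2n})$ by \eqref{eq:ikeda}. The representation generated by the cusp form $F_{2n}$ at $p$ is irreducible, and hence is a quotient of the one generated by this vector. Therefore a linear relation between lattices which is satisfied by all $\phi_U$ is also satisfied by
\[
 \gamma^{-1}L_0\longmapsto F_{2n}\|\gamma\qquad(\gamma\in\GSp_{4n}^+(\Z[1/p])).
\]
Here $\|$ is the slash operator normalized so that positive scalars act trivially.

Let $T_m$ be the sum of the operators $\|\gamma$ over the cosets of integral matrices of size $2m$ and similitude $p$. Its eigenvalue on an eigenform $F$ is $p^{m(m+1)/4}\tr\spin c_p(F)$. We apply Lemma~\ref{lem:lattice} with $L_i=\gamma_i^{-1}(L_0\cap V_i)$ and restrict to the diagonal. This gives
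\[
 \bigl(\Phi\|T_m-C(z)\,\Phi\|T_r\bigr)\|(\gamma_1,\gamma_2)=0,
\]
and so $\Phi\|T_m=C(z)\,\Phi\|T_r$. The operator $T_r$ is self-adjoint, and $g^c$ has the same eigenvalues as $g$. Thus $\F_{f,g}$ is an eigenform of $T_m$, hence of the full Hecke ring. As $\frac{m(m+1)}4-\frac{r(r+1)}4=d(n+\frac12)$, we obtain
\[
 \tr\spin c_p(\F_{f,g})=\tr\spin c_p(g)\prod_{i=1}^d\bigl(\alpha_p+\alpha_p^{-1}+p^{i-\frac12}+p^{\frac12-i}\bigr).
\]

Define the system
\[
 S_d(f):=\bigotimes_{i=1}^d\bigl(f\oplus|\cdot|^{i-\frac12}\oplus|\cdot|^{\frac12-i}\bigr)
 =\bigoplus_{j,t}\bigl(\sym_jf\,|\cdot|^t\bigr)^{\oplus b_d(j,t)}.
\]
Ikeda's theorem gives $\spin c_p(\F_{f,g})=\pm\spin c_p(g)\otimes S_d(f)_p$. If the trace is not zero, the sign is $+$. If it is zero, then some $\mu_i$ equals $-1$, and both signs give the same class. This proves (1).\qed

\section{Spin systems in degree at most four}\label{sec:small}

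\begin{lemma}\label{lem:strong}
Let $X$ be a self-dual tempered system of dimension $N$, with real exponents, which satisfies the functional equation. If an automorphic representation $\Pi$ of $\GL_N$ has Satake class $X_p$ for almost all $p$, then $X$ is automorphic over $\Q$.
\end{lemma}
\begin{proof}
We may take $\Pi$ isobaric. Its constituents are unitary, so its local $L$-factors have no poles in ${\rm Re}(s)\geq\frac12$. Let $S$ consist of $\infty$ and the exceptional primes. The function $\prod_{v\in S}L(s,\Pi_v)/L(s,X_v)$ has no zeros or poles in ${\rm Re}(s)\geq\frac12$. By the two functional equations it has none at all.

The poles of a factor at $p$ form vertical progressions of step $2\pi/\log p$. Progressions for distinct primes meet at most once, and the archimedean poles have bounded imaginary part. Hence $L(s,\Pi_v)$ and $L(s,X_v)$ have the same poles for each $v$. At $p$ the factor then has degree $N$, so $\Pi_p$ is unramified with class $X_p$. At $\infty$ the poles lie in $\frac12\Z$. The parameter of the generic unitary representation $\Pi_\infty$ is therefore a sum of $D_a$'s and powers of ${\rm sgn}$, and such a sum is determined by its $L$-factor.
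\end{proof}

\begin{lemma}\label{lem:small}
Let $g\in S_\kappa(\Gamma_r)$ be an eigenform with $r\leq4$ and $\kappa\geq r+2$. There is a self-dual system $X(g)$ such that $X(g)_p=\spin c_p(g)$ for all $p$, the representation $X(g)_\infty$ is paired, and its exponents are the spin weights of $g$. Unless $r=4$ and $g$ is of general type, $X(g)$ is a sum of systems $Y[e]$ with $Y$ self-dual and automorphic over $\Q$.
\end{lemma}
\begin{proof}
For $r=1$ take $X(g)=g$. Let $r\geq2$. We denote by $h,h'$ elliptic eigenforms, by $\sigma$ a symplectic cuspidal representation of $\GL_4$ of level one, and by $\pi_N$ an orthogonal cuspidal representation of $\GL_N$. Write $\wedge^2\sigma=\wedge_0^2\sigma\oplus1$.

By \cite[Chapter 4]{CR}, the representations $\pi_3,\pi_4,\pi_5$ in question have the form $\sym_2h$, $h\otimes h'$, $\wedge_0^2\sigma$. The two positive exponents of $h\otimes h'$ differ by at least $11$, so it does not occur in $\psi(g)$. Since $1$ is not an exponent, the odd-dimensional summand of $\psi(g)$ is cuspidal. So $\psi(g)$ is $\pi_7$, $\pi_9$, $1\oplus\pi_8$, or one of the following, and in the latter cases we define $X(g)$ by the table.
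\[
\begin{array}{c|l|l}
 r&\psi(g)&X(g)\\ \hline
 2&\wedge_0^2\sigma&\sigma\\
 2&1\oplus h[2]&h\oplus[2]\\
 3&\sym_2h\oplus h'[2]&h\otimes(h'\oplus[2])\\
 4&\wedge_0^2\sigma\oplus h[2]&\sigma\otimes(h\oplus[2])\\
 4&1\oplus h[2]\oplus h'[2]&(h\oplus[2])\otimes(h'\oplus[2])\\
 4&1\oplus h[4]&\sym_2h\oplus h[4]\oplus[5]\\
 4&1\oplus\sigma[2]&\wedge_0^2\sigma\oplus\sigma[2]\oplus[3]
\end{array}
\]

In each row $\psi(g)$ comes from a homomorphism $H\to\SO_{2r+1}$, where $H$ is a product of groups $\SL_2$ and $\Sp_4$, with one factor for each of $h,h',\sigma,[2]$ involved. It lifts to $\Spin_{2r+1}$ and gives classes $c_p'=\pm c_p(g)$. The last column is the composite with the spin representation, so it has the required exponents. At $\infty$ it has a tensor factor $D_a\oplus[2]$, except in the first row, where it is $\sigma_\infty$. Thus it is paired.

We determine the signs. The lift extends to a homomorphism from $({\mathbb G}_m\times H)/\{\pm1\}$ to $\GSpin_{2r+1}$. The Galois representations of $h,h',\sigma$ and the sum of $1$ and the cyclotomic character are symplectic \cite{BC2}, and have the same multiplier after Tate twists. They yield a $\GSpin_{2r+1}$-valued representation, crystalline at $\ell$ and unramified elsewhere, whose Frobenius classes are positive multiples of $c_p'$. Up to conjugacy it differs from that of Theorem~\ref{thm:taibi} by a character. This character is crystalline at $\ell$ and unramified elsewhere, so it is a power of the cyclotomic character. Hence $c_p'=c_p(g)$ for $p\neq\ell$, and $\ell$ is arbitrary.

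The systems $\sym_2h$, $h\otimes h'$ and $\wedge_0^2\sigma$ are automorphic \cite{NT1,Ra,Kim}. The product $\sigma\otimes h$ has a weak lift to $\GL_8$ by \cite{CG}, and it satisfies the functional equation by Rankin-Selberg theory. Lemma~\ref{lem:strong} applies to it.

In the three remaining cases let $X(g)_\infty$ be the sum of the $D_a$ over the pairs $\pm a$ of spin weights. For $\pi_9$ nothing more is asserted. For $\pi_7$ the weak spin lift and the functional equation are the main results of \cite{CG}, and we apply Lemma~\ref{lem:strong}.

Let $\psi(g)=1\oplus\pi_8$. By \cite[Theorems 1.1 and 1.2]{Xu}, the global packet of $g$ is, at every place, the endoscopic transfer of the packet of a discrete automorphic representation $\pi$ of ${\rm PGSO}_8$. Transfer commutes with parabolic induction and with twists. So each $\pi_p$ is unramified, with a class which maps to $c_p(g)$ under $\Spin_8\subset\Spin_9$, and $\pi_\infty$ is in the discrete series. The spin representation restricts to the sum of the two half-spin representations, and these are dual to two isogenies $\SO_8\to{\rm PGSO}_8$. As in \cite{CG}, we pull $\pi$ back along these isogenies and transfer to $\GL_8$ by \cite{Ar}. The pullbacks are tempered, so the transfers have the expected parameters at all places. Their sum is $X(g)$.
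\end{proof}

We call $X(g)$ the \textit{spin system} of $g$.

\section{Potential automorphy in degree four}\label{sec:four}

Throughout this section $g$ is as in Theorem~\ref{thm:pot}. Let $T\subset B$ be the standard torus and Borel subgroup of $\Spin_9$. For an eigenform $F$ of degree $4$ the integer $W_F$ is even, so $w(F)$ is a cocharacter of $T$. Let $\chi_1,\dots,\chi_{16}$ be the weights of the spin representation, and put $a_j(F):=\langle\chi_j,w(F)\rangle$. We number them so that $\chi_{17-j}=\chi_j^{-1}$ and
\begin{equation}\label{eq:a}
 (a_1(g),\dots,a_8(g))=(2\kappa-5,\kappa-1,\kappa-2,\kappa-3,\kappa-4,2,1,0).
\end{equation}

For $k_4>4$, a Tate twist of Theorem~\ref{thm:taibi} gives $\rho_F:G_\Q\to\Spin_9(\overline\Q_\ell)$ with Frobenius classes $c_q(F)$. Then $R_F:=\spin\circ\rho_F$ takes values in $\SO_{16}$ and has Hodge-Tate weights $-a_j(F)$. The Zariski closure of the image of $\rho_F$ is connected. Indeed, a representation of its component group is crystalline with finite image, hence unramified everywhere. In particular, if $R_F$ is irreducible, it stays so over every number field.

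\subsection{Choice of a prime}

\begin{lemma}\label{lem:prime}
There are an odd prime $p$, an isomorphism $\iota:\C\cong\overline\Q_p$ and an element $t\in T$ in the class $c_p(g)$ with the following properties.
\begin{enumerate}
\item The $p$-adic representation $R_g$ is irreducible.
\item No quotient $\chi_i(t)/\chi_j(t)$ with $i\neq j$ is a root of unity.
\item Let $1\leq i\leq7$. Counted with multiplicity, exactly one Frobenius eigenvalue on $D_{\rm cris}(\wedge^iR_g)$ equals $(\chi_1\cdots\chi_i)(t)$ up to a root of unity. The filtration on its eigenline jumps at $-a_1(g)-\dots-a_i(g)$.
\end{enumerate}
\end{lemma}
\begin{proof}
By \cite[Theorem D]{PT}, the Galois representation of the cuspidal representation $\psi(g)$ is irreducible for a set of primes of positive density. A connected irreducible subgroup of $\SO_9$ is $\SO_9$, a principal $\SO_3$, or $\SO_3\times\SO_3$. In the last two cases one positive Hodge-Tate weight would be the sum of two others. This is false for $\kappa-1,\dots,\kappa-4$, since $\kappa\geq7$. So for these primes $\rho_g$ has Zariski dense image, and (1) holds.

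Let $\eta$ run over the quotients of two distinct weights of $\wedge^i\spin$, for $i\leq7$. The numbers $\eta(c_q(g))$ are algebraic of bounded degree, so only finitely many roots of unity can occur among them. We apply Chebotarev's theorem to one $\rho_g$ with dense image. It shows that, for $q$ in a set of density one, no $\eta(c_q(g))$ is a root of unity. Choose $p$ in both sets. Then (2) holds.

The functor $D_{\rm cris}$ gives an element $\varphi\in\Spin_9(\overline\Q_p)$ and a Hodge filtration whose stabilizer is a Borel subgroup $B'$. By local-global compatibility for $\psi(g)$, the semisimple part of $\varphi$ lies in $\pm c_p(g)$. Every root is a quotient $\chi_i/\chi_j$, so $\varphi$ is regular semisimple. The big cells attached to the Borel subgroups containing a given maximal torus cover the flag variety. Hence some Borel subgroup containing $\varphi$ is opposite to $B'$. After conjugation it is $B$, and $\varphi=\pm t$ with $t\in T$ in the class $c_p(g)$.

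The filtration is then a $B$-translate of the one in which the $\chi_j$-line has degree $-a_j(g)$. By \eqref{eq:a}, the weight $\chi_1\cdots\chi_i$ has multiplicity one in $\wedge^i\spin$, and its line is $B$-stable. This gives (3).
\end{proof}

\subsection{A $p$-adic family}\label{ss:family}
Rigid spaces are taken over a sufficiently large finite extension of $\Q_p$. The component of $g$ at $p$ is a full unramified principal series, so $t$ defines an eigenform of Iwahori level. By \cite[Theorem 1.1]{AIP} it is a point $x_g$ of an equidimensional affinoid $C$ which is finite and surjective over a small ball in the $4$-dimensional weight space, and whose points of small slope are classical cusp forms. We keep the tame level one by taking invariants at the auxiliary level.

The operators $U_p$ and the weight define characters $\delta_j:\Q_p^\times\to{\mathcal O}(C)^\times$ $(1\leq j\leq16)$. At a classical point $x$, with eigenform $F_x$ and ordered Satake parameter $t_x\in T$, they are
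\begin{equation}\label{eq:delta}
 \delta_{j,x}(y)=\chi_j(t_x)^{\ord_py}\,y^{a_j(x)},\qquad a_j(x):=a_j(F_x).
\end{equation}
We shrink $C$ so that the $|\delta_j(p)|$ are constant.

Let $Z_M$ be the set of points whose weight is integral, is congruent to $w(g)$ modulo $2(p-1)$, and satisfies $a_j-a_{j+1}>M$ for $1\leq j\leq15$. The inequalities $a_j>a_{j+1}$ define a non-empty open cone. So $Z_M$ is Zariski dense, and it accumulates at the points with such congruent integral weights. Let $M$ be large and $x\in Z_M$. Then $x$ has small slope and is classical. The values of the roots on $t_x$ have large valuation in absolute value, so the principal series at $p$ is irreducible, and $F_x$ can be taken of level one. No two exponents of $\psi(F_x)$ differ by $1$, so $\psi(F_x)$ is tempered.

The traces of the $R_{F_x}$ interpolate to a pseudocharacter on the reduced space $C$ (cf.\ \cite[\S7.5]{BC}). By Lemma~\ref{lem:prime} (1), after shrinking $C$ it is the trace of a self-dual representation $R:G_\Q\to\GL_{16}({\mathcal O}(C))$ with absolutely irreducible fibers $R_x$. We replace $C$ by a reduced irreducible component through $x_g$.

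We recall the theorem of Patrikis and Taylor \cite[Theorems A and 2.1]{PT}: finitely many pure, regular, totally odd polarized weakly compatible systems over $\Q$ become automorphic over one totally real Galois extension. It applies to $\sym_jf$. It also applies to $R_x$ for $x\in Z_M$, which is orthogonal with trivial multiplier and lies in such a system by Theorem~\ref{thm:taibi}.

\begin{lemma}\label{lem:tri}
For large $M$ and $x\in Z_M$, the crystalline Frobenius of $R_x$ has eigenvalues $\chi_j(t_x)$. Their valuations increase strictly with $j$, and this ordering gives a non-critical triangulation with parameter $(\delta_{j,x})_j$.
\end{lemma}
\begin{proof}
Let $R_x$ become automorphic over a Galois extension. It is then automorphic over the fixed field of a decomposition group at $p$, and this field has a place with completion $\Q_p$. Local-global compatibility at this place, for the $p$-adic and for one $\ell$-adic member of the system, gives the eigenvalues. By \eqref{eq:delta}, $\ord_p\chi_j(t_x)+a_j(x)$ does not depend on $x$. So for large $M$ the valuations increase, and weak admissibility forces the span of the first $i$ eigenvectors to have the jumps $-a_1(x),\dots,-a_i(x)$.
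\end{proof}

\subsection{Eigenvarieties of definite groups}
Let $K$ be totally real, and let $K_0$ be an imaginary quadratic field in which $p$ splits. We use two groups $G$ over $K$, compact at infinity and quasi-split at all finite places:
\begin{itemize}
\item[(U)] a unitary group in $16$ variables for $KK_0/K$, with $N:=16$;
\item[(O)] the group $\SO(E_8\oplus E_8)$, with $N:=8$ and hyperspecial tame level.
\end{itemize}
Automorphic representations of $G$ transfer to $\GL_{16}$. Conversely, a regular cuspidal representation of $\GL_{16}$ of the corresponding type descends to $G$. See \cite{La} for (U) and \cite{Ta1} for (O). In case (O) the local parameters are preserved only up to conjugation by ${\rm O}_{16}(\C)$. In case (U) we twist the transfer by a fixed Hecke character of $K_0$, unramified above $p$, so that the Galois representations are conjugate self-dual.

We identify the real places of $K$ with the embeddings $\tau:K_v\to\overline\Q_p$, $v|p$. Let $\T$ be the rigid space of characters $\delta=(\delta_{v,j})$ of $\prod_{v|p}(K_v^\times)^N$. We say that $\delta$ has \textit{type} $(\varphi,a)$ if
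\[
 \delta_{v,j}(y)=\varphi_{v,j}^{\ord_vy}\prod_\tau\tau(y)^{a_{\tau,j}},\qquad a_{\tau,j}\in\Z.
\]
Its \textit{gaps} are the $a_{\tau,j}-a_{\tau,j+1}$, and in case (O) also the $a_{\tau,8}$. Let $\lambda$ denote a system of values for the coefficients of the standard Hecke polynomials away from $p$ and the level. A pair $(\lambda,\delta)$ of type $(\varphi,a)$ is \textit{classical} if it comes from an automorphic representation $\pi$ of $G$ with eigenvalues $\lambda$, with dominant infinitesimal characters $a_\tau$, and with ordered Satake parameters $\varphi_v$ occurring in the Jacquet modules of the $\pi_v$.

The eigenvariety $\E$ of $G$ \cite{Em2,Lo} has the following standard properties.
\begin{itemize}
\item[(E1)] It is reduced, equidimensional of dimension $N[K:\Q]$, and finite over $\T$. The Hecke operators generate ${\mathcal O}_\E$ over ${\mathcal O}_\T$. Every classical pair is a point of $\E$.
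\item[(E2)] Classical points which are unramified at $p$ and have arbitrarily large gaps are Zariski dense, and they accumulate at every point of some type $(\varphi,a)$. Their Galois representations interpolate to a pseudocharacter on $\E$.
\item[(E3)] Let $(\lambda,\delta)\in\E$ have type $(\varphi,a)$ with $a$ strictly dominant for $G$. Either it is classical, or $\E$ has a point $(\lambda,\delta')$ of type $(\varphi,a')$, where $a'\neq a$ lies in the Weyl orbit of $a$. It is classical if the gaps are large in terms of $K$ and the $|\delta_{v,j}(p)|$. (See \cite[\S4.4]{Em1}.)
\item[(E4)] In case (O), the two numbers $(\delta_{v,1}\cdots\delta_{v,7}\delta_{v,8}^{\pm1})(p)$ are $p$-adic integers at every classical point, being eigenvalues of normalized Hecke operators.
\end{itemize}
As in Lemma~\ref{lem:tri}, the points of (E2) with large gaps near a given point have non-critical triangulations whose parameters begin with $\delta_{v,1},\dots,\delta_{v,N}$. Near an irreducible point of some type $(\varphi,a)$, the pseudocharacter therefore comes from a refined family of representations, as it does on $C$. We use two facts about such families.
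\begin{itemize}
\item[(T1)] The triangulation extends, with the given parameter, over a neighborhood of any non-critical crystalline point whose ordered Frobenius eigenvalues have strictly increasing valuations \cite{Liu}.
\item[(T2)] At every point, and for $i\leq N$, there is a non-zero map from the rank one $(\varphi,\Gamma)$-module of $\delta_{v,1}\cdots\delta_{v,i}$ to that of the $i$-th exterior power of the representation. This holds on a dense set, and $\dim H^0$ is upper semicontinuous because the cohomology is a perfect complex compatible with base change \cite[\S4.4]{KPX}.
\end{itemize}

Finally, suppose that $(\lambda_x,\delta_x)_{x\in C}$ is an analytic family of pairs. Equality of the Hecke eigenvalues cuts out a closed subspace $Y\subset C\times_\T\E$, which is finite over $C$ by (E1). Hence
\begin{equation}\label{eq:closed}
 \{x\in C\,;\,(\lambda_x,\delta_x)\in\E\}\quad\text{is Zariski closed in }C.
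\end{equation}

\subsection{Proof of Theorem~\ref{thm:pot}}
Fix a point $x_0$ as in Lemma~\ref{lem:tri}. Choose a totally real Galois field $K\neq\Q$ over which $R_{x_0}$ and the given $\sym_jf$ are automorphic. The assertion about $\sym_jf$ follows by solvable descent.

\begin{lemma}\label{lem:spread}
If $M$ is large in terms of $K$, then for all $x\in Z_M$ the representation $R_x$ is automorphic over every $K'$ with $K/K'$ solvable.
\end{lemma}
\begin{proof}
We follow \cite[\S2]{NT1} and work in case (U). Let $\lambda_x$ be given by $R_x|_{G_{KK_0}}$, and put $\delta_{v,j}:=\delta_j\circ N_{K_v/\Q_p}$. For a suitable tame level, $x_0$ gives a classical point $z_0\in\E$.

Consider the conjugate self-dual deformations of $R_{x_0}|_{G_{KK_0}}$ which are unramified outside $p$ and the level, together with deformations of the triangulations of Lemma~\ref{lem:tri}. Since the representation is irreducible and the Frobenius eigenvalues are distinct, they are pro-represented by a ring $A$. The parameters have $16[K:\Q]$ weights. A first order deformation with constant weights is de Rham, because the triangulations are non-critical (\cite[Proposition 2.3.4]{BC}, \cite[\S2]{NT1}). By purity its class lies in $H^1_f(K,{\rm ad}\,R_{x_0})$, the adjoint Selmer group of unitary type.

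This group vanishes by \cite[Theorem A]{NT2}, provided that the image of $G_{KK_0(\zeta_{p^\infty})}$ is enormous. For this it suffices that the identity component of its Zariski closure acts irreducibly and contains a regular semisimple element \cite[Lemma 2.28]{NT2}. The closure of $R_{x_0}(G_\Q)$ is connected and irreducible in $\SO_{16}$, hence semisimple. So it does not shrink over $KK_0(\zeta_{p^\infty})$. It contains the Hodge-Tate cocharacter, whose weights are distinct. Thus the image is enormous, and the tangent space of $A$ has dimension at most $16[K:\Q]$.

By (T1) we have maps $A\to\widehat{\mathcal O}_{\E,z_0}$ and $A\to\widehat{\mathcal O}_{C,x_0}$. By (E1) the first is surjective and its target has dimension $16[K:\Q]$, so it is an isomorphism. We obtain a map $\widehat{\mathcal O}_{\E,z_0}\to\widehat{\mathcal O}_{C,x_0}$ which respects $\lambda$ and $\delta$. In other words, the finite map $Y\to C$ has a section over $\widehat{\mathcal O}_{C,x_0}$. As ${\mathcal O}(C)$ injects into this ring, the set \eqref{eq:closed} is all of $C$.

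For large $M$ the points of $Z_M$ are classical by (E3). Base change to $\GL_{16}$ and solvable descent from $KK_0$ finish the proof.
\end{proof}

From now on we fix such a field $K'$, and $\E$ is the eigenvariety of case (O) over $K'$. Let $\lambda_x$ be given by $R_x|_{G_{K'}}$. For signs $\epsilon=(\epsilon_v)_{v|p}$ define $\delta^\epsilon:C\to\T$ by
\[
 \delta^\epsilon_v:=(\delta_1,\dots,\delta_7,\delta_8^{\epsilon_v})\circ N_{K'_v/\Q_p}.
\]

\begin{lemma}\label{lem:orth}
For some $\epsilon$ we have $(\lambda_x,\delta^\epsilon_x)\in\E$ for all $x\in C$.
\end{lemma}
\begin{proof}
Let $x\in Z_M$ with $M$ large. The cuspidal representation given by Lemma~\ref{lem:spread} is self-dual, is unramified at all finite places, and has trivial central character. It is orthogonal, since its exponents are distinct integers. So it descends to a representation $\pi$ of $G$ of level one. There are signs $\epsilon_\tau,\epsilon_v$ such that $\pi$ has infinitesimal character $(a_1(x),\dots,a_7(x),\epsilon_\tau a_8(x))$ at $\tau$, and Satake parameter
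\[
 \bigl(\chi_1(t_x),\dots,\chi_7(t_x),\chi_8(t_x)^{\epsilon_v}\bigr)^{f_v}
\]
at $v|p$, where $f_v$ is the residue degree. The principal series at $v$ is irreducible, so this ordering defines a classical point $(\lambda_x,\delta)$. With $d_v:=[K'_v:\Q_p]$ we have
\[
 \delta_{v,j}(p)=\delta_{j,x}(p)^{d_v}\ \ (j\leq7),\qquad
 \delta_{v,8}(p)=\delta_{8,x}(p)^{\epsilon_vd_v}\,p^{\,a_8(x)\sum_{\tau|v}(\epsilon_\tau-\epsilon_v)}.
\]
By (E4), the last exponent of $p$ is bounded in absolute value independently of $x$. But $a_8(x)>M/2$. For large $M$ it follows that $\epsilon_\tau=\epsilon_v$ for all $\tau|v$, that is, $\delta=\delta_x^\epsilon$.

Since $C$ is irreducible, one of the finitely many $\epsilon$ occurs on a Zariski dense set. Now apply \eqref{eq:closed}.
\end{proof}

\begin{lemma}\label{lem:classical}
The point $(\lambda_{x_g},\delta^\epsilon_{x_g})$ of $\E$ is classical.
\end{lemma}
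\begin{proof}
It has a type $(\varphi,a)$ in which each $a_\tau$ is the vector \eqref{eq:a}, and this is strictly dominant for $\SO_{16}$. Suppose that the point is not classical, and let $(\varphi,a')$ be the type of the point given by (E3). The Galois representation at that point is again the irreducible representation $R_g|_{G_{K'}}$.

Let $v|p$ and $i\leq7$. By (T2), $D_{\rm cris}(\wedge^iR_g|_{G_{K'_v}})$ has a Frobenius stable submodule of rank one with the following properties. The $f_v$-th power of Frobenius acts on it by $(\chi_1\cdots\chi_i)(t)^{f_v}$, and its jump at each $\tau$ is at least $-a'_{\tau,1}-\dots-a'_{\tau,i}$. By Lemma~\ref{lem:prime} (3) it is the base change of the eigenline described there. Therefore
\[
 a'_{\tau,1}+\dots+a'_{\tau,i}\geq a_1(g)+\dots+a_i(g)\qquad(1\leq i\leq7).
\]
But $a'_\tau$ is a signed permutation of \eqref{eq:a}. By induction $a'_{\tau,i}=a_i(g)$ for $i\leq7$, and then $a'_{\tau,8}=0$. This contradicts $a'\neq a$.
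\end{proof}

Let $\pi$ be the automorphic representation of $G$ given by Lemma~\ref{lem:classical}. Its Satake classes away from $p$ are those of $X(g)$ over $K'$. They are tempered, so the transfer $\Pi$ of $\pi$ is an isobaric sum of unitary cuspidal representations. At $v|p$ the parameter $\varphi_v$ is unitary, and it is regular by Lemma~\ref{lem:prime} (2). Hence $\pi_v$ is the full unramified principal series, and $\Pi_v$ has the required class. At each real place $\Pi$ has the discrete parameter with infinitesimal character \eqref{eq:a}, namely $\bigoplus_{j=1}^8D_{a_j(g)}=X(g)_\infty$. This proves Theorem~\ref{thm:pot}.\qed

\section{The functional equation}\label{sec:FE}

\subsection{Gamma factors}

\begin{lemma}\label{lem:gamma}
Let $X$ be a self-dual system which satisfies the functional equation. Suppose that $X_\infty$ is paired, with exponents $\pm u_1,\dots,\pm u_N$, where $u_i\in\frac12\Z_{\geq0}$. Then
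\[
 \Lambda^*(s):=\prod_i\Gamma_\C(s+u_i)\prod_pL(s,X_p)
\]
is a polynomial multiple of $\Lambda(s,X)$, and $\Lambda^*(s)=\prod_i\sqrt{-1}^{\,2u_i+1}\cdot\Lambda^*(1-s)$.
\end{lemma}
\begin{proof}
The exponents of each two-dimensional summand $Y$ can be labeled $a,b$ so that
\[
 L(s,Y)=\Gamma_\C(s+a),\quad L(s,Y^\vee)=\Gamma_\C(s-b),\quad\varepsilon(Y)=\sqrt{-1}^{\,a-b+1}.
\]
For $D_u|\cdot|^t$ with $u\geq0$ take $a=t+u$. For ${\rm sgn}^e|\cdot|^t[2]$ with $e\in\{0,1\}$ take $a=t+e-\frac12$. By self-duality the multisets $\{a\}$ and $\{-b\}$ agree. Hence $\{|a|\}=\{u_i\}$ and $\varepsilon(X_\infty)=\prod_a\sqrt{-1}^{\,2a+1}$. Thus $\Lambda^*(s)=P(s)\Lambda(s,X)$ with the polynomial
\[
 P(s)=\prod_{a<0}\frac{\Gamma_\C(s-a)}{\Gamma_\C(s+a)}.
\]
It satisfies $P(1-s)=P(s)\prod_{a<0}(-1)^{2a}$, which gives the stated sign.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main} (2) and (3)}
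Put $X:=X(g)\otimes S_d(f)$. By part (1), the finite part of $\Lambda(s,X)$ is $L(s+\frac W2,\F_{f,g},\spin)$. By Lemma~\ref{lem:small}, $X_\infty$ is paired. The $i$-th factor of $S_d(f)$ has exponents $\frac12\bigl(\pm(k+i-1)\pm(k-i)\bigr)$. So the exponents of $X_\infty$ are the spin weights $\pm(w_I-\frac W2)$ of $\F_{f,g}$. By Lemma~\ref{lem:gamma}, and since $b_d(j,t)=b_d(j,-t)$, it suffices to treat the systems $X_j:=X(g)\otimes\sym_jf$ for $0\leq j\leq d$.

Suppose first that $r\leq3$, or that $r=4$ and $g$ is not of general type. By \cite{NT1} each $\sym_jf$ is cuspidal automorphic over $\Q$. By Lemma~\ref{lem:small}, $\Lambda(s,X_j)$ is a product of symmetrically shifted complete Rankin-Selberg $L$-functions. So it satisfies the functional equation and has finitely many poles. It is entire unless $\sym_jf$ is a constituent of one of the systems $Y$ in that lemma.

For $r=1$ this exception means $g=f$. If $r=2$ and $g$ is of general type, then $X(g)$ is cuspidal and has the exponent $\frac12$, which no $\sym_jf$ has. If $r=3$ and $g$ is of general type, then $X(g)$ is automorphic and its exponents are non-zero integers. The exponents of $\sym_jf$ are not integers for odd $j$, and they include $0$ for even $j$. This proves (3).

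Now let $r=4$ and let $g$ be of general type. Choose $K$ as in Theorem~\ref{thm:pot} for $\sym_0f,\dots,\sym_df$. By Brauer's theorem
\[
 1=\sum_in_i\,{\rm Ind}_{\Gal(K/K_i)}^{\Gal(K/\Q)}\eta_i,
\]
where $n_i\in\Z$, the $K/K_i$ are solvable, and the $\eta_i$ are characters. Let $\Pi_i$ and $\Sigma_i$ correspond to $X(g)$ and $\sym_jf$ over $K_i$. Their parameters are known at every place, so
\[
 \Lambda(s,X_j)=\prod_i\Lambda(s,\Pi_i\times\Sigma_i\otimes\eta_i)^{n_i}.
\]
The same formula holds with $\eta_i^{-1}$ in place of $\eta_i$. It also holds for the global $\varepsilon$-factors, since these are additive and inductive. The global $\varepsilon$-factor of $X_j$ is $\varepsilon(X_{j,\infty})$, because $X_j$ is unramified at all primes. The Rankin-Selberg functional equations over the fields $K_i$ now give the functional equation of $X_j$.\qed

\subsection{Examples}
We suppose $\F_{f,g}\not\equiv0$ throughout.

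\vspace{3mm}
\noindent\textbf{Degree 5}.
Let $(n,r)=(3,1)$ or $(4,3)$. Then $\kappa\geq10$ and $\varepsilon_{5,\kappa}=\sqrt{-1}^{\,30\kappa-74}=-1$. In the entire cases of Theorem~\ref{thm:main} (3) we obtain
\[
 L\bigl(\tfrac{5\kappa}2-7,\F_{f,g},\spin\bigr)=0.
\]

\vspace{3mm}
\noindent\textbf{Degree 8}.
Let $(n,r)=(6,4)$, and write $L_j(s):=L(s,g\otimes\sym_jf)$. Then
\[
 L(s+4\kappa-18,\F_{f,g},\spin)=L_2(s)\prod_{t=\pm\frac12,\pm\frac32}L_1(s+t)\prod_{t=-2}^2L_0(s+t).
\]
This Euler product of degree $256$ is meromorphic, and its functional equation relates $s$ and $1-s$.

\vspace{3mm}
\noindent\textbf{The case $g=f$}.
Let $r=1$, $n=k$ and $g=f$. By \eqref{eq:b}, $b_d(j,t)=0$ for $|t|>\frac{d^2-j^2}2$, and $b_d(j,t)=1$ when equality holds. At $s=\frac{W+d^2+1}2$ all factors in Theorem~\ref{thm:main} (1) lie in their regions of absolute convergence, with two exceptions. One is the central value of the Hecke $L$-function of $f$, and the other is $L(s,f\otimes f)$ at its pole. So $\Lambda(s,\F_{f,f})$ has a simple pole at this point whenever that central value is not zero.

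\end{document}
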